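\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem*{known}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\ZN}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\num}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{sp}

\begin{document}

\title[Everywhere divergence of cubic sums]{On everywhere divergence of the cubic sums of multiple Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1995 Konyagin showed that the cubic partial sums of a $d$-dimensional trigonometric Fourier series can diverge everywhere in any Orlicz class of order $o(u(\log u)^{d-1}\log\log u)$. We prove that this can happen in any class of order $o(u(\log u)^{d-1/2})$. In particular, $L(\log L)^{d-1+\varepsilon}$ is not a class of almost everywhere convergence when $\varepsilon<1/2$. A larger exponent would improve the best known one-dimensional divergence theorem. We also obtain Konyagin's order along any prescribed sequence of indices. For lacunary sequences this is sharp up to a four times iterated logarithm.
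\end{abstract}
\maketitle

\section{Introduction}
The question of how much integrability forces a Fourier series to converge almost everywhere goes back to Kolmogorov's everywhere divergent series \cite{Kol}. Let $\T=\mathbb R/\mathbb Z$. For a nondecreasing function $\varphi:[0,\infty)\to[1,\infty)$, let $L\varphi(L)(\T^d)$ be the class of complex-valued functions for which $|f|\varphi(|f|)$ is integrable. In 2000 Konyagin \cite{Kon2} found an everywhere divergent Fourier series in $L\varphi(L)(\T)$ whenever $\varphi(u)=o(\sqrt{\log u/\log\log u})$. The condition was relaxed to $\varphi(u)=o(\sqrt{\log u})$ by Bochkarev \cite{Boch} for the Walsh system, and very recently by Gabdullin \cite{Gab} for the trigonometric system. In the other direction, Antonov \cite{Ant1} proved a.e.\ convergence in $L\log L\log\log\log L$, and the recent preprint \cite{OAI} obtains it in $L\log L$.

Put $e(y)=\exp(2\pi\sqrt{-1}\,y)$. The cubic partial sums of $f\in L^1(\T^d)$ are
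\[
S_N(x,f)=\sum_{|m_1|,\ldots,|m_d|\le N}\hat f(m)e(m\cdot x).
\]
They converge a.e.\ for $f\in L^p$, $p>1$, by the work of Tevzadze \cite{Tev}, Fefferman \cite{Fef} and Sj\"olin \cite{Sjo}. Antonov \cite{Ant2} proved a transference theorem: under mild regularity assumptions on $\varphi$, a.e.\ convergence in $L\varphi(L)(\T)$ implies a.e.\ convergence of cubic sums in $L\varphi(L)(\log L)^{d-1}(\T^d)$. Thus every one-dimensional convergence theorem passes to dimension $d$ at the price of $d-1$ logarithms. For instance, \cite{OAI} leads to the class $L(\log L)^d$.

No such principle is available for divergence. To our knowledge, the strongest result for $d\ge2$ is still the following one from \cite{Kon1}, which is older than all the square root bounds above.

\begin{known}[Konyagin]
If
\begin{equation}\label{old}
\varphi(u)=o\big((\log u)^{d-1}\log\log u\big),\qquad u\to\infty,
\end{equation}
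then the cubic sums of some function in $L\varphi(L)(\T^d)$ diverge everywhere.
\end{known}

This leaves open whether $d-1$ is the critical power of the logarithm. For example, do the square sums of a double Fourier series converge a.e.\ in $L(\log L)^{1+\varepsilon}(\T^2)$ for every $\varepsilon>0$? We show that the answer is negative in every dimension.

\begin{theorem}\label{T1}
Let $d\ge2$, and let the nondecreasing functions $\varphi,\psi:[0,\infty)\to[1,\infty)$ satisfy
\begin{equation}\label{new}
\varphi(u)\psi(u)=o\big((\log u)^{d-1/2}\big),\qquad u\to\infty.
\end{equation}
Then there is $f\in L\varphi(L)(\T^d)$ such that
\begin{equation}\label{ev}
\limsup_{N\to\infty}|S_N(x,f)|=\infty\quad\text{for every }x\in\T^d,
\end{equation}
and
\begin{equation}\label{rate}
\limsup_{N\to\infty}\frac{|S_N(x,f)|}{\psi(N)}=\infty\quad\text{for almost every }x\in\T^d.
\end{equation}
\end{theorem}

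Taking $\psi=1$, we get everywhere divergence in $L(\log L)^\alpha(\T^d)$ for all $\alpha<d-1/2$. We do not determine the exact class of convergence, which is unknown even for $d=1$. However, the remaining gap is now the one-dimensional gap shifted by $d-1$ logarithms. Indeed, by Antonov's transference theorem, an example with $\alpha\ge d-1/2$ would give a divergent series in $L\sqrt{\log L}(\T)$.

The same construction shows that under Konyagin's condition \eqref{old} the indices may be prescribed in advance. For $d=1$ this is a theorem of Konyagin \cite{Kon3}.

\begin{theorem}\label{T2}
Let $d\ge 2$, let $\cN\subset\ZN$ be infinite, and let the nondecreasing function $\varphi:[0,\infty)\to[1,\infty)$ satisfy \eqref{old}. Then there is $f\in L\varphi(L)(\T^d)$ such that
\[
\limsup_{N\to\infty,\ N\in\cN}|S_N(x,f)|=\infty\quad\text{for every }x\in\T^d.
\]
\end{theorem}

If $\cN$ is lacunary, then Di Plinio's theorem \cite{DiP} and Antonov's transference theorem for subsequences \cite{Ant3} give a.e.\ convergence along $\cN$ in
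\[
L(\log L)^{d-1}(\log\log L)(\log\log\log\log L)(\T^d).
\]
So Theorem \ref{T2} is sharp up to the last factor.

Our starting point is the construction of G\'at, Goginava and Karagulyan \cite{GGK} for strong means of Walsh--Fourier series. They place kernels at the nodes $(k-1)2^{-n}+(k-1)4^{-n}$. The leading digits fix the position of a node. The trailing digits repeat them, and hardly move the node, but they control the values of high characters at it. One can then choose an index, depending on $x$, for which the contributions of many scales add up.

We also use trailing digits to control the characters. The difficulty in dimension $d$ is that the same digits must serve about $L^{d-1}$ shapes of boxes, where $L$ is the number of digit blocks in a coordinate of a node. Encoding every block would cost too much. The new point is that the nodes can be chosen so that a bounded number of check words, independent of $L$, serves all the shapes (Lemma \ref{L1}).

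The other ingredients have known sources. The use of Taylor coefficients over a finite field as digits comes from Faure's low discrepancy sets \cite{Fau}. The idea of making phases imitate the sign of the kernel underlies the one-dimensional square root bounds \cite{Kon2,Boch}, and we claim nothing new for $d=1$. Comparing integers through random hashes of their prefixes is standard in communication complexity (see \cite{Nis}). The final covering by random translates is as in Stein \cite{Ste}.

\section{Proof of theorems}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $d$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Put $\sigma(x)=x_1+\dots+x_d$. For a trigonometric polynomial $F$ on $\T^d$ let
\[
\spec F=\{\max_k|m_k|:\ \hat F(m)\ne0\},\qquad
\Pi_NF(x)=\sum_{m_1,\ldots,m_d\le N}\hat F(m)e(m\cdot x).
\]
The Fej\'er kernel $K_R(\xi)=\sum_{|m|<R}(1-|m|/R)e(m\xi)$ has integral $1$, and
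\begin{equation}\label{fej}
0\le K_R(\xi)\le\min\{R,\,R^{-1}\xi^{-2}\},\qquad 0<|\xi|\le 1/2 .
\end{equation}
For the same $\xi$ and $0\le N\le R/2$ we have
\begin{equation}\label{abel}
\sum_{-R<m\le N}\Big(1-\frac{|m|}R\Big)e(m\xi)
=\Big(1-\frac NR\Big)\frac{e((N+1/2)\xi)}{2\sqrt{-1}\,\sin\pi\xi}+O\Big(\frac1{R\xi^2}\Big).
\end{equation}
Indeed, after multiplication by $1-e(-\xi)$ the left side becomes $(1-N/R)e(N\xi)$ plus two geometric sums with coefficients $\pm1/R$. We set $\mathbf K_R(x)=K_R(x_1)\cdots K_R(x_d)$.

Let $p$ be the least prime greater than $d$, let $n,L\in\ZN$, and put $q=p^n$. The elements of $\F_p^n$ will be called words, and they are added digit by digit. A word $b$ with digits $b_j\in\{0,\ldots,p-1\}$ defines the integer
\[
\num b=\sum_{j=1}^nb_jp^{n-j}\in[0,q).
\]
Let $\cP$ be the set of polynomials of degree less than $L+d$ with coefficients in $\F_p^n$, so that $\#\cP=q^{L+d}$. We expand $P\in\cP$ at the distinct points $k=0,1,\ldots,d$ of $\F_p$:
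\[
P(z)=\sum_{i\ge0}P_{k,i}(z-k)^i,\qquad P_{k,i}\in\F_p^n.
\]
The expansions at $1,\ldots,d$ will give the coordinates of a node. The expansion at $0$ gives its check words
\[
C_\lambda(P)=\sum_{i=0}^{d-1}\lambda_iP_{0,i},\qquad\lambda=(\lambda_0,\ldots,\lambda_{d-1})\in\F_p^d.
\]
A \emph{shape} is a vector $\bi=(i_1,\ldots,i_d)$ of nonnegative integers with sum $L$. There are $\asymp L^{d-1}$ shapes. For $P,A\in\cP$ we write $P\sim_\bi A$ if $P_{k,i}=A_{k,i}$ whenever $1\le k\le d$ and $i<i_k$.

\begin{lemma}\label{L1}
Let $\bi$ be a shape.

{\rm(a)} The map $P\mapsto(P_{k,i}:\ 1\le k\le d,\ 0\le i\le i_k)$ is a bijection of $\cP$ onto $(\F_p^n)^{L+d}$.

{\rm(b)} There are $\lambda^1,\ldots,\lambda^d\in\F_p^d$ such that $P\sim_\bi A$ implies
\[
P_{k,i_k}-A_{k,i_k}=C_{\lambda^k}(P)-C_{\lambda^k}(A),\qquad k=1,\ldots,d.
\]
\end{lemma}
\begin{proof}
All the maps involved are linear and act on the $n$ digits separately and in the same way. So we may take $n=1$. A polynomial in the kernel of the map in (a) is divisible by $\prod_{k=1}^d(z-k)^{i_k+1}$, which has degree $L+d$. Hence it is zero, and (a) follows by counting.

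Let $V\subset\cP$ be the space of multiples of $\prod_{k=1}^d(z-k)^{i_k}$. If $U\in V$ and $U_{0,0}=\dots=U_{0,d-1}=0$, then $U$ is also divisible by $z^d$, and again $U=0$. Therefore every linear form on $V$ is the restriction of some $C_\lambda$. We apply this to the forms $U\mapsto U_{k,i_k}$ and take $U=P-A$.
\end{proof}

For words $a,b$ put $\varepsilon(b,a)=1$ if $\num b\le\num a$, and $\varepsilon(b,a)=-1$ otherwise. Let $\cS$ be the family of all functions on $\cP$ of the form
\begin{equation}\label{sign}
s(P)=\prod_{k=1}^d\varepsilon\big(C_{\lambda^k}(P)+c_k,\,a_k\big),\qquad\lambda^k\in\F_p^d,\quad a_k,c_k\in\F_p^n.
\end{equation}
Its size is bounded independently of $L$:
\begin{equation}\label{count}
\#\cS\le p^{d^2}q^{2d}.
\end{equation}
By Lemma \ref{L1}(b), for each shape $\bi$ and each $A\in\cP$ we can fix $s_{\bi,A}\in\cS$ with
\begin{equation}\label{sia}
s_{\bi,A}(P)=\prod_{k=1}^d\varepsilon(P_{k,i_k},A_{k,i_k})\quad\text{whenever }P\sim_\bi A.
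\end{equation}

We now define the nodes and the boxes on which the partial sums will be large. Let $G\ge4$ be an integer, to be fixed in Lemma \ref{L2}. Put
\[
\rho_i=\frac1{4q(qG)^i},\qquad Q=\frac1{\rho_{L+1}},\qquad
t_k(P)=\sum_{i=0}^L\num{P_{k,i}}\rho_i ,
\]
and $t(P)=(t_1(P),\ldots,t_d(P))$. The numbers $Q$ and $Qt_k(P)$ are integers. Points $\theta(P)\in\mathbb R^d$, $P\in\cP$, will be called \emph{admissible nodes} if
\[
0\le\theta_k(P)-t_k(P)\le1/Q,\qquad k=1,\ldots,d .
\]
For a shape $\bi$ and $A\in\cP$ let $B(\bi,A)$ be the box
\begin{equation}\label{box}
\frac{\rho_{i_k}}2\le x_k-\sum_{i=0}^{i_k}\num{A_{k,i}}\rho_i\le\frac{3\rho_{i_k}}4,\qquad k=1,\ldots,d.
\end{equation}
Since $q\rho_{j+1}=\rho_j/G$, downward induction on $j$ gives, for admissible nodes and $x\in B(\bi,A)$,
\begin{align}
0\le\theta_k(P)-\sum_{i=0}^{j}\num{P_{k,i}}\rho_i&\le\frac{\rho_j}G,\qquad 0\le j\le L,\label{tail1}\\
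0\le x_k-\sum_{i=0}^{j}\num{A_{k,i}}\rho_i&\le\frac{\rho_j}G,\qquad 0\le j<i_k.\label{tail2}
\end{align}
In particular, all the nodes and boxes lie in $[0,1/4]^d$.

By \eqref{box} and \eqref{tail2}, successive division of $x_k$ by $\rho_0,\rho_1,\ldots$ with remainder recovers $A_{k,0},\ldots,A_{k,i_k}$. It also recovers $i_k$, as the first step $j$ at which the remainder is at least $\rho_j/2$. Hence, by Lemma \ref{L1}(a), the boxes $B(\bi,A)$ are pairwise disjoint. They all have the same measure $16^{-d}q^{-L-d}G^{-L}$, so
\begin{equation}\label{meas}
\Big|\bigcup_{\bi,A}B(\bi,A)\Big|\asymp L^{d-1}G^{-L}.
\end{equation}
For $P\sim_\bi A$ we put
\[
w_{\bi,A}(P)=\prod_{k=1}^d\frac1{1+|\num{A_{k,i_k}}-\num{P_{k,i_k}}|}.
\]
Lemma \ref{L1}(a) and the estimate of the harmonic sum show that
\begin{equation}\label{harm}
\sum_{P\sim_\bi A}w_{\bi,A}(P)\asymp(\log q)^d\asymp n^d.
\end{equation}

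\begin{lemma}\label{L2}
There are constants $G$, $n_0$ and $\delta>0$, depending only on $d$, with the following property. Let $n\ge n_0$ and $R\ge Q^{d+1}$, let $\theta(P)$ be admissible nodes, let $|c(P)|=1$, and put
\begin{equation}\label{Fc}
F_c(x)=q^{-L-d}\sum_{P\in\cP}c(P)\,e\big(\sigma(\theta(P))/2\big)\,\mathbf K_R(x-\theta(P)).
\end{equation}
If an integer $0\le N\le R/2$ and a pair $(\bi,A)$ satisfy
\begin{equation}\label{close}
\sum_{P\sim_\bi A}\big|c(P)e\big(-N\sigma(\theta(P))\big)-s_{\bi,A}(P)\big|\,w_{\bi,A}(P)\le\delta\sum_{P\sim_\bi A}w_{\bi,A}(P),
\end{equation}
then $|\Pi_NF_c(x)|\gtrsim G^Ln^d$ for all $x\in B(\bi,A)$.
\end{lemma}
\begin{proof}
The implied constants in this proof do not depend on $G$ or $\delta$. Fix $x\in B(\bi,A)$. For $P\in\cP$ let $j_k=j_k(P)$ be the least $j<i_k$ with $P_{k,j}\ne A_{k,j}$, and put $j_k=i_k$ if there is no such $j$. Thus $P\sim_\bi A$ exactly when $\bj(P)=(j_1,\ldots,j_d)$ equals $\bi$. By \eqref{box}--\eqref{tail2},
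\[
x_k-\theta_k(P)=\rho_{j_k}(D_k+\eta_k),\qquad D_k=\num{A_{k,j_k}}-\num{P_{k,j_k}}.
\]
Here $D_k\ne0$ and $|\eta_k|\le1/4$ if $j_k<i_k$, while $1/4\le\eta_k\le3/4$ if $j_k=i_k$. In both cases
\begin{equation}\label{dist}
\tfrac18\rho_{j_k}(1+|D_k|)\le|x_k-\theta_k(P)|\le\rho_{j_k}(1+|D_k|).
\end{equation}
In particular,
\begin{equation}\label{far}
1/Q\le|x_k-\theta_k(P)|\le1/4 .
\end{equation}

Apply \eqref{abel} in each variable. By \eqref{far}, each main term is $O(Q)$ and each remainder is $O(Q^2/R)$. So the product of the $d$ factors differs from the product of the main terms by $O(Q^{d+1}/R)=O(1)$. Consequently
\begin{equation}\label{main}
|\Pi_NF_c(x)|\ge2^{-d}\Big|\sum_{P\in\cP}c(P)e\big(-N\sigma(\theta(P))\big)W(P)\Big|-O(1),
\end{equation}
where
\[
W(P)=q^{-L-d}\prod_{k=1}^d\frac1{2\sin\pi(x_k-\theta_k(P))}.
\]
Write $|\bj|=j_1+\dots+j_d$. From \eqref{dist} we get
\begin{equation}\label{W}
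|W(P)|\asymp q^{|\bj|-L}G^{|\bj|}\prod_{k=1}^d\frac1{1+|D_k|}.
\end{equation}

If $P\sim_\bi A$, then $x_k-\theta_k(P)$ is positive exactly when $D_k\ge0$. By \eqref{sia} and \eqref{W}, the number $W(P)$ then has the sign $s_{\bi,A}(P)$, and $|W(P)|\asymp G^Lw_{\bi,A}(P)$. So \eqref{harm} and \eqref{close} show that the terms with $P\sim_\bi A$ in \eqref{main} have a sum with real part at least
\[
(c_1-C_1\delta)G^Ln^d,
\]
where $c_1,C_1>0$ depend only on $d$.

Now fix $\bj\ne\bi$ with $0\le j_k\le i_k$. By Lemma \ref{L1}(a), at most $q^{L-|\bj|}$ polynomials have $\bj(P)=\bj$ and given values of $D_1,\ldots,D_d$. Summing \eqref{W} over these values and then over $\bj$, we obtain
\[
\sum_{P\not\sim_\bi A}|W(P)|\lesssim n^d\sum_{\bj\ne\bi}G^{|\bj|}
\le n^dG^L\big((1-1/G)^{-d}-1\big)\lesssim n^dG^{L-1}.
\]
It remains to take $\delta$ small and $G$ large, and then $n_0$ so large that the term $O(1)$ in \eqref{main} is absorbed.
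\end{proof}

From now on $G$, $n_0$ and $\delta$ are fixed. Note that $\log Q\lesssim Ln$. The next lemma provides the trailing digits of the nodes.

\begin{lemma}\label{L3}
For every $\mu\in\ZN$ there are random numbers $v(P)\in[0,1)$, $P\in\cP$, and random integers $0\le u(s)\le dpn2^\mu$, $s\in\cS$, defined on one finite probability space, such that
\[
\mathbb E\,\big|e(-u(s)v(P))-s(P)\big|\lesssim\frac{n^2}{\mu}\qquad\text{for all }s\in\cS,\ P\in\cP.
\]
\end{lemma}
\begin{proof}
By a label we mean a pair $(\lambda,\beta)$ with $\lambda\in\F_p^d$ and $\beta\in\F_p^j$ for some $1\le j\le n$. To each label $y$ attach a random integer $H(y)$, uniformly distributed in $\{1,\ldots,\mu\}$, independently for different labels. Write $b|_j$ for the first $j$ digits of a word $b$, and put
\[
X(P)=\{(\lambda,C_\lambda(P)|_j):\ \lambda\in\F_p^d,\ 1\le j\le n\}.
\]
For $s\in\cS$ fix a representation \eqref{sign}. Let $Y_k(s)$ consist of the labels $(\lambda^k,\beta)$, $\beta\in\F_p^j$, $1\le j\le n$, such that $\beta+c_k|_j$ has the same first $j-1$ digits as $a_k$ and a larger $j$-th digit. Then
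\[
\#X(P)=p^dn,\qquad\#Y_k(s)\le pn.
\]
Two words are compared at their first differing digit. Hence $X(P)\cap Y_k(s)$ has one element if $\num{C_{\lambda^k}(P)+c_k}>\num{a_k}$, and is empty otherwise. Thus
\begin{equation}\label{par}
s(P)=(-1)^{\sum_k\#(X(P)\cap Y_k(s))}.
\end{equation}
Define
\[
u(s)=\sum_{k=1}^d\sum_{y\in Y_k(s)}2^{H(y)},\qquad v(P)\equiv\sum_{y'\in X(P)}2^{-H(y')-1}\pmod 1 .
\]
Modulo $1$, the product $u(s)v(P)$ is the sum of at most $dp^{d+1}n^2$ terms $2^{H(y)-H(y')-1}$. Each term with $y=y'$ equals $1/2$, and by \eqref{par} these terms together produce the factor $s(P)$. A term with $y\ne y'$ is an integer if $H(y)>H(y')$. So its expected distance to the nearest integer is at most
\[
\sum_{r\ge0}2^{-r-1}\,\mathbb P\big(H(y')=H(y)+r\big)\le\frac1\mu .
\]
The required expectation is therefore at most $2\pi dp^{d+1}n^2/\mu$.
\end{proof}

\begin{lemma}\label{L4}
There are arbitrarily large numbers $M$ for which one can find a finite union of boxes $E\subset\T^d$, a number $h>0$ and an integer $R$ with
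\begin{equation}\label{gain1}
h|E|\gtrsim M^{d-1/2},\qquad\log R+\log(1/|E|)\lesssim M,
\end{equation}
and with the following property. For every $N'\in\ZN$ there is a trigonometric polynomial $F$ such that
\begin{gather*}
\|F\|_1\le1,\qquad\|F\|_\infty\le R^d,\qquad\spec F\subset(N',N'+2R],\\
\max_{N}|S_N(x,F)|\ge h,\quad x\in E.
\end{gather*}
\end{lemma}
\begin{proof}
Let $n\ge n_0$, $L=n$ and $M=n^2$. Choose $\mu\asymp n^2$ so that the expectations in Lemma \ref{L3} are at most $\delta/2$, and put $R=2dpn2^\mu Q^{d+1}$. Then $\log R\lesssim M$. Consider the admissible nodes and the indices
\[
\theta(P)=t(P)+\Big(\frac{v(P)}Q,0,\ldots,0\Big),\qquad N(\bi,A)=Q\,u(s_{\bi,A})\le R/2.
\]
Since the numbers $Qt_k(P)$ are integers, we have
\[
e\big(-N(\bi,A)\sigma(\theta(P))\big)=e\big(-u(s_{\bi,A})v(P)\big).
\]
By Markov's inequality, each pair $(\bi,A)$ satisfies \eqref{close}, with $c\equiv1$ and $N=N(\bi,A)$, with probability at least $1/2$. Fix an outcome for which at least half of the pairs do so, and let $E$ be the union of their boxes. By \eqref{meas}, $|E|\asymp n^{d-1}G^{-n}$.

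Let $F_1$ be the polynomial \eqref{Fc} with $c\equiv 1$. Lemma \ref{L2} gives a number $h\asymp G^nn^d$ such that
\[
\max_{0\le N\le R/2}|\Pi_NF_1(x)|\ge h,\qquad x\in E.
\]
Thus $h|E|\asymp n^{2d-1}$, and \eqref{gain1} holds. Finally, put
\[
F(x)=e\big((N'+R)\sigma(x)\big)F_1(x).
\]
The frequencies of $F$ lie in $(N',N'+2R)^d$, and $|S_{N'+R+N}(x,F)|=|\Pi_NF_1(x)|$. The bounds for the norms follow from those for the Fej\'er kernel.
\end{proof}

For a prescribed sequence of indices we use a Riesz product in place of Lemma \ref{L3}. This is affordable because of \eqref{count}.

\begin{lemma}\label{L5}
Let $\cN\subset\ZN$ be infinite. There are arbitrarily large numbers $M$ for which one can find a finite union of boxes $E\subset\T^d$ and a number $h>0$ with
\begin{equation}\label{gain2}
h|E|\gtrsim M^{d-1}\log M,
\end{equation}
and with the following property. For every $N'\in\ZN$ there is a trigonometric polynomial $F$ such that
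\begin{gather*}
\|F\|_1\le1,\qquad\log\|F\|_\infty\lesssim M,\qquad\spec F\subset(N',\infty),\\
\max_{N\in\cN}|S_N(x,F)|\ge h,\quad x\in E.
\end{gather*}
\end{lemma}
\begin{proof}
For large $n$ put
\[
L=p^{d^2}q^{2d},\qquad M=Ln,\qquad R=3^LQ^{d+1},\qquad\theta(P)=t(P),
\]
and let $E$ be the union of all the boxes $B(\bi,A)$. By \eqref{count} we may write $\cS=\{s_1,\ldots,s_J\}$ with $J\le L$. Let $\nu_0=N'+R$. Choose $N_1,\ldots,N_J\in\cN$ so that the numbers $\Lambda_j=N_j-\nu_0$ satisfy $\Lambda_1\ge4\nu_0$ and $\Lambda_{j+1}\ge3\Lambda_j$. Then $\Lambda_j-2\sum_{l<j}\Lambda_l\ge\Lambda_1$ for all $j$. Hence the $3^J$ sums $\sum_j\omega_j\Lambda_j$, $\omega_j\in\{-1,0,1\}$, are at mutual distances at least $4\nu_0$. Define
\begin{multline*}
F(x)=e(\nu_0\sigma(x))\,q^{-L-d}\sum_{P\in\cP}e\big(\sigma(t(P))/2\big)\mathbf K_R(x-t(P))\\
\times\prod_{j=1}^J\big(1+s_j(P)\cos2\pi\Lambda_j\sigma(x)\big).
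\end{multline*}
The Riesz products here are nonnegative and have mean $1$, and their nonzero frequencies lie outside $(-R,R)^d$. Therefore $\|F\|_1\le1$. Also $\|F\|_\infty\le2^LR^d$, so $\log\|F\|_\infty\lesssim M$.

Expanding the products, we write $F$ as a sum of $3^J$ blocks, one for each number $\nu=\nu_0+\sum_j\omega_j\Lambda_j$. The frequencies of such a block lie in $(\nu-R,\nu+R)^d$. Since $|\nu|\ge\nu_0$, we have $\spec F\subset(N',\infty)$. By \eqref{fej} and \eqref{far}, each block has modulus at most $(Q^2/R)^d\le3^{-L}$ on $E$.

The block with $\nu=N_j$ is $\frac12e(N_j\sigma(x))F_{s_j}(x)$, in the notation \eqref{Fc}. Every other block satisfies $|\nu-N_j|\ge4\nu_0$ and $|\nu+N_j|\ge2\nu_0$, so it enters $S_{N_j}(x,F)$ either entirely or not at all. Thus
\[
|S_{N_j}(x,F)|\ge\tfrac12|\Pi_0F_{s_j}(x)|-1,\qquad x\in E.
\]
For $x\in B(\bi,A)$ take $j$ with $s_j=s_{\bi,A}$. With $c=s_j$ and $N=0$ the left side of \eqref{close} vanishes. So Lemma \ref{L2} gives the required bound with $h\asymp G^Ln^d$. By \eqref{meas},
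\[
h|E|\asymp L^{d-1}n^d=M^{d-1}n\asymp M^{d-1}\log M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
For Theorem \ref{T1} we put $\cN=\ZN$ and use Lemma \ref{L4}. For Theorem \ref{T2} we put $\psi=1$ and use Lemma \ref{L5}. Let $\Phi(u)=u\varphi(u)$. We construct polynomials $f_1,g_1,f_2,g_2,\ldots$ with increasing spectra.

At step $r$ fix $N'_1\in\cN$ larger than $r$ and than all the indices and spectra of the previous steps. Fix also $0<\delta_r\le4^{-r}$ such that
\begin{equation}\label{dr}
2^{r+1}\cdot6r\delta_r\,\varphi(2^{r+1}\cdot 3r)\le2^{-r}.
\end{equation}
Take $M$, $E$, $h$ from the relevant lemma, where $M$ will be chosen large, and put
\[
T=\big\lceil|E|^{-1}\log(1/\delta_r)\big\rceil,\qquad U=\exp(C_0M),\qquad b=\frac{r\psi(U)T}{h}.
\]
Here $C_0$ is a large constant depending only on $d$. We have
\[
b\,\varphi(U)\le2r\log(1/\delta_r)\,\frac{\varphi(U)\psi(U)}{h|E|}.
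\]
The right side tends to $0$ as $M\to\infty$, by \eqref{new} and \eqref{gain1}, or by \eqref{old} and \eqref{gain2}. So we can fix $M$ such that
\begin{equation}\label{choice}
2^{r+1}b\,\varphi(U)\le2^{-r},\qquad2^{r+1}\|F\|_\infty\le U
\end{equation}
for all the polynomials $F$ supplied by the lemma. In the case of Theorem \ref{T1}, by \eqref{gain1} we can also ensure that
\begin{equation}\label{deg}
N'_1+2RT\le U.
\end{equation}

Apply the lemma $T$ times to obtain polynomials $F^{(1)},\ldots,F^{(T)}$ and indices $N'_1<\dots<N'_{T+1}$ in $\cN$ with $\spec F^{(l)}\subset(N'_l,N'_{l+1}]$. For Theorem \ref{T1} we take $N'_{l+1}=N'_l+2R$. The expected measure of the set not covered by $T$ independent random translates of $E$ is $(1-|E|)^T\le\delta_r$. Hence there are $y_1,\ldots,y_T\in\T^d$ such that
\[
Z_r=\T^d\setminus\bigcup_{l=1}^T(E+y_l)
\]
has measure at most $\delta_r$. Put
\[
f_r(x)=\frac{r\psi(U)}h\sum_{l=1}^TF^{(l)}(x-y_l).
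\]
By \eqref{choice}, $\|f_r\|_1\le b\le1$ and $2^{r+1}\|f_r\|_\infty\le U$. Therefore
\begin{equation}\label{fr}
\int_{\T^d}\Phi(2^{r+1}|f_r|)\le2^{-r}.
\end{equation}

Since $E$ is a finite union of boxes, the closure of $Z_r$ has the same measure as $Z_r$. Take a continuous function $0\le\chi\le1$ which equals $1$ on $Z_r$ and has integral at most $2\delta_r$. Approximate it uniformly within $\delta_r$ by a trigonometric polynomial, and multiply this polynomial by $2re(\nu\sigma(x))$ with a large integer $\nu$. We obtain a polynomial $g_r$ and an index $N''\in\cN$ such that
\[
\spec g_r\subset(N'_{T+1},N''],\qquad|g_r|\ge r\text{ on }Z_r,\qquad\|g_r\|_\infty\le3r,\qquad\|g_r\|_1\le6r\delta_r.
\]
By \eqref{dr}, the bound \eqref{fr} holds for $g_r$ as well. This finishes step $r$.

Since $\varphi\ge1$, the series
\[
f=\sum_{r=1}^\infty(f_r+g_r)
\]
converges in $L^1$ and converges absolutely a.e. We have $\sum_{r\ge1}2\cdot2^{-r-1}=1$. So at almost every point one of the numbers $2^{r+1}|f_r|$, $2^{r+1}|g_r|$, $r\ge1$, is at least $|f|$. It follows that
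\[
\int_{\T^d}\Phi(|f|)\le\sum_{r=1}^\infty\int_{\T^d}\big(\Phi(2^{r+1}|f_r|)+\Phi(2^{r+1}|g_r|)\big)\le2,
\]
that is, $f\in L\varphi(L)(\T^d)$.

Let $x\in\T^d$, and consider step $r$. If $x\notin Z_r$, then $x\in E+y_l$ for some $l$. There is $N\in\cN$ with $|S_N(x-y_l,F^{(l)})|\ge h$, and in view of the spectrum of $F^{(l)}$ we may take $N'_l<N\le N'_{l+1}$. As the spectra are separated,
\begin{equation}\label{jump}
|S_N(x,f)-S_{N'_l}(x,f)|=\frac{r\psi(U)}h\,|S_N(x-y_l,F^{(l)})|\ge r\psi(U).
\end{equation}
If $x\in Z_r$, then
\[
|S_{N''}(x,f)-S_{N'_{T+1}}(x,f)|=|g_r(x)|\ge r.
\]
Thus for every $x$ and every $r$ there is an index $N>r$ in $\cN$ with $|S_N(x,f)|\ge r/2$. This proves \eqref{ev} and Theorem \ref{T2}.

In the case of Theorem \ref{T1}, both indices in \eqref{jump} are at most $U$ by \eqref{deg}. So for $x\notin Z_r$ there is $N>r$ with $|S_N(x,f)|\ge r\psi(N)/2$. Since $\sum_r|Z_r|<\infty$, almost every $x$ belongs to only finitely many of the sets $Z_r$, and \eqref{rate} follows.
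\end{proof}

\begin{thebibliography}{99}

\bibitem{Ant1} N.~Yu.~Antonov, \emph{Convergence of Fourier series}, East J. Approx. \textbf{2} (1996), 187--196.

\bibitem{Ant2} N.~Yu.~Antonov, \emph{Almost everywhere convergence over cubes of multiple trigonometric Fourier series}, Izv. Math. \textbf{68} (2004), 223--241.

\bibitem{Ant3} N.~Yu.~Antonov, \emph{On the almost everywhere convergence of lacunary sequences of multiple rectangular Fourier sums}, Trudy Inst. Mat. Mekh. UrO RAN \textbf{21} (2015), no.~4.

\bibitem{Boch} S.~V.~Bochkarev, \emph{Everywhere divergent Fourier series with respect to the Walsh system and with respect to multiplicative systems}, Russian Math. Surveys \textbf{59} (2004), 103--124.

\bibitem{DiP} F.~Di Plinio, \emph{Lacunary Fourier and Walsh--Fourier series near $L^1$}, Collect. Math. \textbf{65} (2014), 219--232.

\bibitem{Fau} H.~Faure, \emph{Discr\'epance de suites associ\'ees \`a un syst\`eme de num\'eration (en dimension $s$)}, Acta Arith. \textbf{41} (1982), 337--351.

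\bibitem{Fef} C.~Fefferman, \emph{On the convergence of multiple Fourier series}, Bull. Amer. Math. Soc. \textbf{77} (1971), 744--745.

\bibitem{Gab} M.~R.~Gabdullin, \emph{Further results on everywhere divergent Fourier series}, arXiv:2612.06220 (2026).

\bibitem{GGK} G.~G\'at, U.~Goginava and G.~Karagulyan, \emph{On everywhere divergence of the strong $\Phi$-means of Walsh--Fourier series}, J. Math. Anal. Appl. \textbf{421} (2015), 206--214.

\bibitem{Kol} A.~N.~Kolmogorov, \emph{Une s\'erie de Fourier--Lebesgue divergente partout}, C. R. Acad. Sci. Paris \textbf{183} (1926), 1327--1328.

\bibitem{Kon1} S.~V.~Konyagin, \emph{On divergence of trigonometric Fourier series over cubes}, Acta Sci. Math. (Szeged) \textbf{61} (1995), 305--329.

\bibitem{Kon2} S.~V.~Konyagin, \emph{On everywhere divergence of trigonometric Fourier series}, Sb. Math. \textbf{191} (2000), 97--120.

\bibitem{Kon3} S.~V.~Konyagin, \emph{Divergence everywhere of subsequences of partial sums of trigonometric Fourier series}, Proc. Steklov Inst. Math. (2005), suppl.~2, S167--S175.

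\bibitem{Nis} N.~Nisan, \emph{The communication complexity of threshold gates}, in: Combinatorics, Paul Erd\H{o}s is Eighty, vol.~1, J\'anos Bolyai Math. Soc., Budapest, 1993, 301--315.

\bibitem{OAI} OpenAI, \emph{Almost-everywhere Fourier convergence in $L\log L$}, preprint (2026), github.com/openai/math.

\bibitem{Sjo} P.~Sj\"olin, \emph{Convergence almost everywhere of certain singular integrals and multiple Fourier series}, Ark. Mat. \textbf{9} (1971), 65--90.

\bibitem{Ste} E.~M.~Stein, \emph{On limits of sequences of operators}, Ann. of Math. \textbf{74} (1961), 140--170.

\bibitem{Tev} N.~R.~Tevzadze, \emph{On the convergence of the double Fourier series of square summable functions}, Soobshch. Akad. Nauk Gruzin. SSR \textbf{58} (1970), 277--279.

\end{thebibliography}
\end{document}
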